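\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\id}{{\rm id}}
\newcommand{\End}{{\rm End}\,}
\def\1{{\bf 1}}
\def\w{\omega}
\def\pf{\noindent {\bf Proof: \,}}

\begin{document}

\title[On the decomposition of unitary VOSAs]{On the direct sum decomposition of unitary vertex operator superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, a short proof is given of the theorem of Ai and Lin that a unitary vertex operator superalgebra splits into finitely many unitary simple ones of strong CFT type. The summands are read off from the expansion of the vacuum vector into common eigenvectors of commuting Hermitian operators on the weight zero subspace. The proof uses only the axioms and linear algebra, and it does not need the subspaces of positive weight to be finite dimensional.
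\end{abstract}
\maketitle

\section{Introduction}
Positive definite Hermitian forms have been part of the theory of vertex operator algebras since the constructions of the lattice and Moonshine examples \cite{B}, \cite{FLM}. The general theory of invariant bilinear forms was developed in \cite{FHL}, \cite{Li}, and that of unitary vertex operator algebras in \cite{DLin}, \cite{CKLW}.

The super case was taken up by Ai and Lin. Their structure theorem \cite[Theorem 3.2]{AL} decomposes every unitary vertex operator superalgebra into finitely many unitary simple ones of strong CFT type, and it is the starting point of their classification results. Its proof rests on the complete reducibility of unitary modules, which they obtain with the help of Zhu's algebra, and on Schur's lemma.

Several other results are close to this theorem. Dong and Mason \cite{DM} decomposed an arbitrary vertex operator algebra into blocks by means of the primitive idempotents of its center. It was shown in \cite[Proposition 5.3]{CKLW} that a unitary vertex operator algebra $V$ is simple exactly when $V_0=\C\1$; see \cite[Proposition 2.5]{T} for superalgebras and \cite[Lemma 6.7]{ADS} for a recent short argument in one direction. Direct sums of superalgebras of CFT type also appear in \cite{CGH}, in connection with a PCT theorem which does not assume CFT type.

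In this paper, the structure theorem is proved by decomposing a single vector. We write the vacuum as a sum $\1=e^1+\cdots+e^k$ of common eigenvectors of the operators $a_{-1}$, where $a$ runs over the real vectors of weight zero. The axiom $v=v_{-1}\1$ then becomes
\[
v=v_{-1}e^1+\cdots+v_{-1}e^k.
\]
This one formula decomposes $V$ into finitely many ideals, exhibits their vacuum vectors, and shows that their weight zero subspaces are one-dimensional. The anti-linear involution preserves each summand because the eigenvalues are real. No complete reducibility, Schur's lemma, skew-symmetry or theory of idempotents is needed.

The contribution is the shorter route, and the individual computations are known. Those in Lemma \ref{zero}(1) and in the last step of Theorem \ref{main} are essentially in \cite{AL}, and the identities (\ref{central}) are in \cite[Section 2]{DM} for vertex operator algebras. All of them are proved below. The idea of splitting a theory with several vacua by diagonalizing operators which commute with the fields is classical in quantum field theory (cf. \cite{Bo}).

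Section 2 contains the definitions and one lemma on vectors of weight zero. In Section 3, we prove the structure theorem, deduce that the decomposition is unique, and compare the proof with earlier arguments.

\section{Unitary vertex operator superalgebras}
\subsection{Preliminaries}
In this subsection, we shall fix the definitions, which agree with those of \cite{AL}. A {\em vertex operator superalgebra} is a nonzero complex vector space $V=\oplus_{n\in\frac12\Z}V_n$, with $\dim V_n<\infty$ for all $n$ and $V_n=0$ for $n\ll0$, together with vectors $\1,\w\in V$ and a linear map
\[
a\mapsto Y(a,z)=\sum_{n\in\Z}a_nz^{-n-1},\qquad a_n\in\End V.
\]
A vector $a\in V_n$ has parity $[a]=2n \bmod 2$. The axioms are the following, for $a,u\in V$.
\begin{enumerate}
\item[(i)] $a_nu=0$ for $n\gg0$, $Y(\1,z)=\id_V$, $a_{-1}\1=a$, and $a_n\1=0$ for $n\geq0$.
\item[(ii)] The operators $L(n)=\w_{n+1}$ satisfy
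\[
[L(m),L(n)]=(m-n)L(m+n)+\tfrac{1}{12}(m^3-m)\delta_{m+n,0}\,c
\]
for some $c\in\C$. Moreover, $L(0)|_{V_n}=n$ and $Y(L(-1)a,z)=\frac{d}{dz}Y(a,z)$.
\item[(iii)] The Jacobi identity holds. In components, for homogeneous $a,u$ and $l,m,n\in\Z$, it reads
\begin{align*}
&\sum_{j\geq0}\binom mj(a_{l+j}u)_{m+n-j}\\
&\qquad=\sum_{j\geq0}(-1)^j\binom lj\left(a_{l+m-j}u_{n+j}-(-1)^{l+[a][u]}u_{l+n-j}a_{m+j}\right).
\end{align*}
\end{enumerate}
By (i) and (ii), we have $\1\in V_0$, $\w=L(-2)\1\in V_2$ and $L(1)\w=0$.

An {\em ideal} is a subspace $I$ containing $a_nu$ and $u_na$ for all $a\in V$, $u\in I$, $n\in\Z$. It is stable under $L(0)$, so it contains the homogeneous components of its elements. We call $V$ {\em simple} if its only ideals are $0$ and $V$, and of {\em strong CFT type} if $V_n=0$ for $n<0$, $V_0=\C\1$ and $L(1)V_1=0$. In a {\em direct sum} of vertex operator superalgebras with the same central charge $c$, the vertex operators act componentwise, and the vacuum and conformal vectors are the sums of those of the summands.

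An {\em anti-linear involution} of $V$ is an anti-linear map $\phi:V\to V$ which fixes $\1$ and $\w$ and satisfies $\phi^2=\id_V$ and $\phi(a_nu)=\phi(a)_n\phi(u)$. Set
\[
D(z)=e^{zL(1)}(-1)^{L(0)+2L(0)^2}z^{-2L(0)}:V\to V[z,z^{-1}].
\]
The pair $(V,\phi)$ is {\em unitary} if $V$ carries a positive definite Hermitian form $(,)$ such that, coefficient by coefficient,
\begin{equation}\label{inv}
(Y(D(z)a,z^{-1})u,v)=(u,Y(\phi(a),z)v)
\end{equation}
for all $a,u,v\in V$. Since $D(z)\w=z^{-4}\w$, the case $a=\w$ gives
\begin{equation}\label{vir}
(L(n)u,v)=(u,L(-n)v).
\end{equation}
In particular, subspaces of different weights are orthogonal.

\subsection{The weight zero subspaces}
In this subsection, we shall see that a vector of weight zero acts by a single operator, which commutes with all vertex operators.

\begin{lemma}\label{zero}
Let $(V,\phi)$ be a unitary vertex operator superalgebra. Then\\
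(1) $V_n=0$ for $n<0$, $L(-1)V_0=0$ and $L(1)V_1=0$.\\
(2) For any $a\in V_0$, $u,v\in V$ and $n\in\Z$,
\begin{gather}
(a_{-1}u)_n=a_{-1}u_n=u_na_{-1},\label{central}\\
(a_{-1}u,v)=(u,\phi(a)_{-1}v).\label{adjoint}
\end{gather}
\end{lemma}
\pf (1) Let $h$ be the lowest weight of $V$. Then $h\leq0$, since $\1\in V_0$. For $v\in V_h$ we have $L(1)v=0$, so by (\ref{vir}),
\[
0\leq(L(-1)v,L(-1)v)=(v,L(1)L(-1)v)=2h(v,v).
\]
Hence $h=0$ and $L(-1)V_0=0$. For $v\in V_1$, it follows that $(L(1)v,L(1)v)=(v,L(-1)L(1)v)=0$.

(2) By (1), $\frac{d}{dz}Y(a,z)=0$, that is, $a_j=0$ for $j\neq-1$. The two equalities in (\ref{central}) are now the cases $(l,m)=(-1,0)$ and $(l,m)=(0,-1)$ of (iii). Since $L(1)a\in V_{-1}=0$, we have $D(z)a=a$, and (\ref{adjoint}) is the constant term of (\ref{inv}). \qed

\section{Structures of unitary vertex operator superalgebras}
\subsection{Decomposition into simple summands}
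In this subsection, we shall prove the structure theorem \cite[Theorem 3.2]{AL}.

\begin{theorem}\label{main}
Every unitary vertex operator superalgebra $(V,\phi)$ is an orthogonal direct sum $V^1\oplus\cdots\oplus V^k$ of simple vertex operator superalgebras of strong CFT type, each of which is unitary for the restrictions of $\phi$ and $(,)$.
\end{theorem}
\pf Let $A=\{a\in V_0\mid\phi(a)=a\}$. Since $\phi$ commutes with $L(0)$, it restricts to an anti-linear involution of the vector space $V_0$, so $A$ spans $V_0$ over $\C$. By Lemma \ref{zero}(2), the operators $a_{-1}$, $a\in A$, are Hermitian and commute with each other and with $L(0)$. They are therefore simultaneously diagonalizable on the finite dimensional space $V_0$, and we can write
\begin{equation}\label{vacuum}
\1=e^1+\cdots+e^k,\qquad 0\neq e^i\in V_0,\qquad a_{-1}e^i=\lambda_i(a)e^i\quad(a\in A),
\end{equation}
with distinct functions $\lambda_i:A\to\R$. Consider the corresponding eigenspaces in $V$,
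\[
V^i=\{v\in V\mid a_{-1}v=\lambda_i(a)v\text{ for all }a\in A\}.
\]
They are ideals by (\ref{central}) and are mutually orthogonal by (\ref{adjoint}). They are stable under $\phi$, because $\phi$ commutes with $a_{-1}$ for $a\in A$ and $\lambda_i(a)$ is real. Applying $v_{-1}$ to (\ref{vacuum}), we get for any $v\in V$,
\begin{equation}\label{key}
v=v_{-1}e^1+\cdots+v_{-1}e^k,\qquad v_{-1}e^i\in V^i.
\end{equation}
Thus $V=V^1\oplus\cdots\oplus V^k$.

If $u\in V^i$, $v\in V^j$ and $i\neq j$, then $u_nv\in V^i\cap V^j=0$. Hence, denoting by $\w^i$ the component of $\w$ in $V^i$, we have for $v\in V^i$,
\[
Y(e^i,z)v=v,\qquad Y(v,z)e^i=Y(v,z)\1,\qquad Y(\w^i,z)v=Y(\w,z)v.
\]
So the axioms (i)--(iii) and (\ref{inv}) for $(V^i,Y,e^i,\w^i)$ are restrictions of those for $V$. Each $V^i$ is therefore a unitary vertex operator superalgebra, and $V$ is their direct sum.

If $v\in V^i$ has weight zero, then $v=v_{-1}e^i$ by (\ref{key}). This is a multiple of $e^i$ by (\ref{vacuum}), since $A$ spans $V_0$. Thus $V^i_0=\C e^i$, and $V^i$ is of strong CFT type by Lemma \ref{zero}(1).

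Finally, let $I$ be an ideal of $V^i$ and $0\neq u\in I$. The constant term $w$ of $Y(D(z)\phi(u),z^{-1})u$ lies in $I$, and (\ref{inv}) gives
\[
(w,e^i)=(u,u_{-1}e^i)=(u,u)\neq0.
\]
So the weight zero component of $w$, which also lies in $I$, is a nonzero multiple of $e^i$. Then $v=v_{-1}e^i\in I$ for every $v\in V^i$. Hence $V^i$ is simple. \qed

\subsection{Uniqueness of the decomposition}
In this subsection, we shall record what the same formulas give about uniqueness. The following result contains the simplicity criterion of \cite{CKLW}, \cite{T} as well as \cite[Corollary 3.3]{AL}.

\begin{corollary}
In the notation above, the following hold.\\
(1) The $V^i$ are exactly the minimal nonzero ideals of $V$, and $k=\dim V_0$. In particular, $V$ is simple if and only if $V_0=\C\1$.\\
(2) For fixed $\phi$, the form $(,)$ is determined by the numbers $(e^i,e^i)$, $1\leq i\leq k$.
\end{corollary}
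\pf (1) The vectors $e^i$ form a basis of $V_0$. The component of $u\in V$ in $V^i$ is $e^i_{-1}u$, so any ideal $I$ is the sum of the ideals $I\cap V^i$. Each of these is $0$ or $V^i$.

(2) By (1), the mutually orthogonal summands $V^i$ and their vacuum vectors do not depend on the form. For $u,v\in V^i$, let $\mu e^i$ be the weight zero component of the constant term of $Y(D(z)\phi(v),z^{-1})u$. The number $\mu$ does not depend on the form either, and $(u,v)=(\mu e^i,e^i)$ by (\ref{inv}). \qed

\begin{remark}
{\rm In \cite{AL}, the adjoint module is first split into irreducible modules, using a maximality argument and Zhu's algebra. Skew-symmetry and Schur's lemma then give the vacuum vectors, and a further argument shows that $\phi$ preserves the summands. Another proof can be assembled by extending the block decomposition \cite[Theorem 2.7]{DM} to superalgebras. There one makes the center into a commutative associative algebra, takes its primitive idempotents, and shows that unitarity forces its radical to vanish and $\phi$ to fix each of these idempotents; the criterion of \cite{CKLW}, \cite{T} then gives simplicity. In both cases, the expansion (\ref{vacuum}) and its consequence (\ref{key}) replace the machinery which precedes the simplicity step.}
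\end{remark}

\begin{remark}
{\rm An argument by complete reducibility uses $\dim V_n<\infty$ for every $n$ to obtain $V=I\oplus I^{\perp}$ for an ideal $I$. The proof above takes no orthogonal complements and uses only $\dim V_0<\infty$. Hence Theorem \ref{main} and its corollary remain true when the other weight spaces are allowed to be infinite dimensional. The condition on $V_0$ cannot be dropped. Take $V=V_0=\C[x]$ with $Y(f,z)g=fg$ and $\w=0$, let $\phi$ conjugate the coefficients, and set $(f,g)=\int_0^1f(x)\overline{g(x)}\,dx$. All the other axioms hold, but $\C[x]$ has no minimal nonzero ideal.}
\end{remark}

\end{document}
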